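\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{dfn}{\medskip\refstepcounter{thm}\noindent{\bf Definition \thethm\ }}{\medskip}
\newenvironment{ex}{\medskip\refstepcounter{thm}\noindent{\bf Example \thethm\ }}{\medskip}
\newenvironment{proof}{\medskip\noindent{\it Proof.}}{\hfill$\square$\medskip}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\F{\mathbb F_2}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\cH{\mathcal H}
\def\cO{\mathcal O}
\def\cA{\mathcal A}
\def\cJ{\mathcal J}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\ze{\zeta}
\def\an#1{\langle #1\rangle}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Arf}{Arf}

\begin{document}

\title{The homotopy classification of strictly hyperbolic systems in the plane,\\ with applications to determinantal representations}
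\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\begin{quote}
{\it It has been written that the shortest and best way between two truths of the real domain often passes through the imaginary one.}

\hfill Hadamard, The Psychology of Invention in the Mathematical Field (1945)
\end{quote}

Let $A,B$ be real $n\times n$ matrices. The system $u_t+Au_x+Bu_y=0$ is {\it strictly hyperbolic} if $xA+yB$ has $n$ distinct real eigenvalues for all real $(x,y)\ne(0,0)$. We decide when two such systems can be deformed into one another. We do this both in the space $\cP_n$ of all strictly hyperbolic systems and in the subspace $\cS_n$ of symmetric ones, which is the space of real symmetric pencils without level crossings. With $k=\lfloor n/2\rfloor$, the numbers of connected components are as follows.
\begin{center}
\begin{tabular}{c|cccc}
 & $n=3$ & $n=4$ & $n\ge5$ odd & $n\ge6$ even\\ \hline
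$\cP_n$ & $2$ & $6$ & $2^k+1$ & $2^k+2$\\
$\cS_n$ & $2$ & $6$ & $2^k+2$ & $2^k+4$
\end{tabular}
\end{center}

The components of $\cP_n$ are distinguished by the topology of the eigenvectors, and each of them contains a symmetric system. For $n\ge5$ topology does not suffice to classify symmetric systems. Up to conjugation there is exactly one extra component, the one containing the angular momentum matrices of spin $(n-1)/2$. Modulo conjugation, the characteristic polynomial maps this component homeomorphically onto the space of strictly hyperbolic ternary forms. So every such form has a preferred real symmetric determinantal representation, which depends real analytically on the form.

Homotopy classification is a classical problem for elliptic systems, going back to Gelfand \cite{Gel}. In the hyperbolic case, Nuij \cite{Nu} solved it for scalar equations in 1968. For systems, Lax \cite{Lax2} and Friedland, Robbin and Sylvester \cite{FRS} found the sizes and dimensions in which strictly hyperbolic systems exist. To our knowledge the components have not been determined before in two space dimensions, the first case in which there is more than one direction to consider.

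Much more is known when the characteristic polynomial is fixed. Lax \cite{Lax1} conjectured that every hyperbolic ternary form, monic in $t$, is $\det(tI-xA-yB)$ for a real symmetric pair, and this follows from the theorem of Helton and Vinnikov \cite{HV}; see \cite{LPR}. A smooth curve of genus $g$ has $2^g$ such representations up to conjugation \cite{Vi2,PSV}. The work closest to ours is that of Leykin and Plaumann \cite{LP}, who show that the representations form a covering space of the set of smooth forms, and compute them by lifting paths. Our classification of symmetric systems determines the components of this covering.

There are four chapters. The rest of Chapter 1 defines the invariants. Chapter 2 identifies symmetric systems with double covers of one half of the characteristic curve, and constructs the extra component. Chapter 3 proves the classification, in Theorems \ref{symthm} and \ref{allthm}. Chapter 4 gives applications and some questions.

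Several of our tools are borrowed. Proposition \ref{corrprop} is a version of Vinnikov's description \cite{Vi2} of definite representations, and its second step is in essence the Iwasawa decomposition of a loop group \cite{PS}. Related algebraic arguments are in \cite{Han,KS}. Counting components by orbits of transvections over $\F$ is the method of Shapiro, Shapiro, Vainshtein and Zelevinsky \cite{SSVZ} for double Bruhat cells, and Baraglia \cite{Ba} applied the same theory to spectral curves. The extra component is analogous to Hitchin's component \cite{Hi} of a representation variety. The dichotomy in Proposition \ref{wallprop} is akin to the results of Okonek and Teleman \cite{OT} on real theta divisors.

\subsection{Strictly hyperbolic pairs and their invariants}
\label{s11}

Throughout the paper $n\ge3$, and
\[
k=\lfloor n/2\rfloor,\qquad r=\lceil n/2\rceil,\qquad g=\tfrac12(n-1)(n-2),\qquad j'=n+1-j.
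\]

\begin{dfn}
For real $n\times n$ matrices $A,B$ put $A_\theta=A\cos\theta+B\sin\theta$. Let $\cP_n$ be the set of pairs $(A,B)$ such that every $A_\theta$ has distinct real eigenvalues $\mu_1(\theta)<\dots<\mu_n(\theta)$, and let $\cS_n\subset\cP_n$ be the set of symmetric pairs. Two pairs are {\it homotopic} in $\cP_n$ or $\cS_n$ if they lie in the same component. A {\it class} of $\cP_n$ is the union of the conjugates of a component under $GL(n,\R)$. A class of $\cS_n$ is defined in the same way using $O(n)$.
\end{dfn}

As $A_{\theta+\pi}=-A_\theta$, the $j^{\rm th}$ eigenline at $\theta+\pi$ is the $j'^{\,\rm th}$ eigenline at $\theta$. The invariants come from this.

\begin{dfn}
Let $(A,B)\in\cP_n$. Choose continuous eigenvectors $u_j(\theta)$ for $\theta\in[0,\pi]$, scaled so that $u_j(\pi)=\pm u_{j'}(0)$. Let $U(\theta)$ be the matrix with columns $u_j(\theta)$. Then $S=U(0)^{-1}U(\pi)$ is a signed permutation matrix in $SO(n)$.
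\begin{itemize}
\item[(i)] For $1\le j\le k$, put $\ep_j=1$ if the $j^{\rm th}$ eigenline bundle over $\R/2\pi\Z$ is trivial, and $\ep_j=-1$ if not. Write $\ep=(\ep_1,\dots,\ep_k)$. On the plane $\an{e_j,e_{j'}}$ we have $S^2=\ep_j$, and $S$ has determinant $-\ep_j$. So $\prod_j(-\ep_j)=1$ if $n$ is even. We call a sign vector {\it admissible} if $n$ is odd or this relation holds. There are $2^{r-1}$ admissible vectors.
\item[(ii)] Call the pair {\it M\"obius} if all $\ep_j=-1$. Then $S$ is a product of quarter turns in $k$ orthogonal planes. The path $U(0)^{-1}U(\theta)$ in $GL^+(n,\R)$ determines a lift of $S$ to $Spin(n)$, whose scalar part in the Clifford algebra is $\pm2^{-k/2}$. Let $\sigma=\pm1$ be its sign.
\item[(iii)] If $n$ is even, let $o=\pm1$ be the orientation of the basis $u_1(0),\dots,u_k(0)$, $u_1(\pi),\dots,u_k(\pi)$ of $\R^n$.
\end{itemize}
The {\it type} of the pair is $\ep$, together with $\sigma$ in the M\"obius case.
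\end{dfn}

\begin{lem}
The type is well defined, and constant on each class. If\/ $n$ is odd, each class of\/ $\cP_n$ or $\cS_n$ is connected. If\/ $n$ is even, each class has two components, distinguished by $o$.
\label{invlem}
\end{lem}

\begin{proof}
The permitted rescalings of the $u_j$ by positive functions form a connected set. Changing the signs of the $u_j$ conjugates the path $U(0)^{-1}U(\theta)$ by an orthogonal matrix, which preserves the scalar part of the lift. It also preserves $o$, as each $u_j$ occurs twice. So $\ep,\sigma,o$ are well defined, and they are locally constant. Conjugation by $P$ replaces $U$ by $PU$. This fixes $\ep,\sigma$ and multiplies $o$ by the sign of $\det P$. Finally, $GL(n,\R)$ and $O(n)$ have two components, and for odd $n$ the matrix $-I$ has negative determinant and acts trivially.
\end{proof}

\begin{ex}
Let $J_1,J_2,J_3$ be the usual angular momentum matrices of spin $(n-1)/2$. Then $J_3$ is diagonal with entries $m=-\frac{n-1}2,\dots,\frac{n-1}2$, the matrix $J_1$ is real symmetric, and $K=-iJ_2$ is real and skew with eigenvalues $im$. The {\it spin pair} is $(A,B)=(J_3,J_1)$. It satisfies $A_\theta=e^{\theta K}Ae^{-\theta K}$, so it lies in $\cS_n$ and we may take $U(\theta)=e^{\theta K}$. Thus $\ep_j=(-1)^{n-1}$. If $n$ is even, $\sigma$ is the sign of $\prod_{m>0}\cos(m\pi/2)$.
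\label{spinex}
\end{ex}

\begin{ex}
Take the direct sum of $k$ copies of the spin $\frac12$ pair, multiplied by distinct constants greater than $3$, and add the $1\times1$ zero pair if $n$ is odd. This is a M\"obius pair in $\cS_n$ with $\sigma=1$. If $n\ge4$, replace two of the summands of size $2$ by the spin $\frac32$ pair. As $\cos\frac\pi4\cos\frac{3\pi}4<0$, the result is a M\"obius pair in $\cS_n$ with $\sigma=-1$. For $n\ge5$ both pairs are nontrivial direct sums.
\label{sumex}
\end{ex}

\subsection{The characteristic curve}
\label{s12}

Let $\cH$ be the set of real forms $f(t,x,y)$ of degree $n$, monic in $t$, with $n$ distinct real roots $t$ for all real $(x,y)\ne(0,0)$. Define $\chi:\cP_n\to\cH$ by $\chi(A,B)=\det(tI-xA-yB)$. Write $C_f\subset\mathbb{CP}^2$ for the curve $f=0$, and $\cH^\circ$ for the set of $f\in\cH$ with $C_f$ smooth.

\begin{lem}[Nuij \cite{Nu}; Leykin and Plaumann \cite{LP}]
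The set $\cH$ is open in an affine space of dimension $\frac12n(n+3)$, and is connected and simply connected. The complement of\/ $\cH^\circ$ in $\cH$ has codimension at least $2$, so $\cH^\circ$ is dense and connected.
\label{nuijlem}
\end{lem}

For the second statement, note that the real points of $C_f$ are smooth. Being singular at a given nonreal point imposes six independent real linear conditions on $f$, and the point has four real parameters.

The following coordinates exhibit one half of $C_f$. Put
\[
p(\ze,\la)=f\bigl(\la,\tfrac12(1+\ze),\tfrac i2(1-\ze)\bigr)=\sum_{a+b\le n}c_{ab}\la^a\ze^b.
\]
Then $p$ determines $f$, and $f$ is real if and only if
\begin{equation}
c_{a,n-a-b}=\bar c_{ab}\quad\text{for all $a,b$.}
\label{realeq}
\end{equation}
If $f=\chi(A,B)$ then $p=\det(\la I-M(\ze))$, where
\begin{equation}
M(\ze)=Z+\ze\bar Z,\qquad Z=\tfrac12(A+iB),\qquad M(e^{2i\theta})=e^{i\theta}A_\theta.
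\label{meq}
\end{equation}

\begin{dfn}
For $f\in\cH$, define $\Sigma_f=\{(\ze,\la):|\ze|\le1,\ p(\ze,\la)=0\}$. Then $C_f$ is the union of $\Sigma_f$ and its complex conjugate, which meet along the real locus. The real locus consists of $r$ circles. These are the ovals
\[
b_j=\bigl\{(e^{2i\theta},e^{i\theta}\mu_j(\theta)):\theta\in\R/2\pi\Z\bigr\},\qquad 1\le j\le k,
\]
and one more circle if $n$ is odd. Here $\mu_j(\theta)$ are the ordered roots of $f(t,\cos\theta,\sin\theta)$.
\end{dfn}

If $f\in\cH^\circ$, then $\Sigma_f$ is a connected surface with boundary whose double has genus $g$. So $V=H_1(\Sigma_f;\F)$ has dimension $g$. The radical $R\subset V$ of the intersection form $\an{\,,\,}$ has dimension $r-1$, and is spanned by $b_1,\dots,b_k$. We identify $H^1(\Sigma_f;\F)$ with $V^*$.

\section{Symmetric pairs and double covers}

In \S\ref{s21} we describe symmetric pairs with a given characteristic polynomial by double covers of $\Sigma_f$, allowing $C_f$ to be singular. In \S\ref{s22} we show that the trivial covers make up a single class.

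\subsection{The double cover of a regular pair}
\label{s21}

\begin{dfn}
A complex matrix is {\it regular} if its eigenspaces are one-dimensional. A pair $(A,B)$ is regular if $xA+yB$ is regular for all complex $(x,y)\ne(0,0)$. By conjugation it is enough that $M(\ze)$ be regular for $|\ze|\le1$.

Let $(A,B)\in\cS_n$ be regular, with $\chi(A,B)=f$. At each point of $\Sigma_f$ the adjugate $\adj(\la I-M(\ze))$ is symmetric of rank one. So it equals $vv^T$ for a nonzero vector $v$, unique up to sign. The vectors $\pm v$ form a double cover of $\Sigma_f$. Write $\xi(A,B)\in H^1(\Sigma_f;\F)$ for its class.
\end{dfn}

Regularity is an open condition. A point of corank two or more is a singular point of $C_f$, so a pair is regular whenever $C_f$ is smooth. A nontrivial direct sum is never regular, as the curves of the summands meet.

\begin{prop}
For every $f\in\cH$, the map $\xi$ is a bijection from the set of\/ $O(n)$-orbits of regular symmetric pairs with characteristic polynomial $f$ to $H^1(\Sigma_f;\F)$.
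\label{corrprop}
\end{prop}

\begin{proof}
Let $D$ be the closed unit disc. All holomorphic objects on $D$ are taken to be defined near $D$. By a {\it triple} we mean a holomorphic vector bundle $E$ of rank $n$ on $D$, a nondegenerate holomorphic symmetric form $(\,,\,)$ on $E$, and a self-adjoint endomorphism $\phi$ which is regular at each point and has characteristic polynomial $p$. A regular symmetric pair gives the triple $\cO^n$ with the standard form and $\phi=M$. We shall match isomorphism classes of triples with each side of the proposition.

{\it Step 1.} Let $\cA=\cO[\la]/(p)$, which is the direct image on $D$ of the structure sheaf of $\Sigma_f$. Let $\tau:\cA\to\cO$ take the coefficient of $\la^{n-1}$. The pairing $\tau(ab)$ identifies $\cA$ with its $\cO$-dual.

Given a triple, let $\la$ act on $E$ by $\phi$. As $\phi$ is regular, $E$ is locally free of rank one over $\cA$. There is a unique $\cA$-bilinear form $\beta:E\times E\to\cA$ with $(\,,\,)=\tau\circ\beta$, and it is symmetric and perfect. The construction can be reversed. So triples correspond to holomorphic line bundles on $\Sigma_f$ with a trivialization of the square. These correspond to double covers, by taking the two local sections $e$ with $\beta(e,e)=1$.

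For the triple of a pair we have $\beta(e,e')=e^T\adj(\la I-M)\,e'$. Indeed, this form is $\cA$-bilinear, and the coefficient of $\la^{n-1}$ in the adjugate is $I$. If $\beta(e,e)=1$ and we define $v$ by $v^Te'=\beta(e,e')$, then $\adj(\la I-M)=vv^T$. So the double cover is the one which defines $\xi(A,B)$.

{\it Step 2.} We show that every triple has an orthonormal holomorphic frame in which $\phi=Z+\ze\bar Z$, and that this frame is unique up to a constant element of $O(n)$.

Near $|\ze|=1$ the eigenvalues of $\phi$ are distinct. So its eigenlines are orthogonal, and each contains two vectors with $(e,e)=1$, which depend holomorphically on $\ze$. Over the unit circle, let $E_\R$ be the real span of these vectors. It is a real form of $E$ on which $(\,,\,)$ is positive definite. At $\ze=e^{2i\theta}$ it is preserved by $e^{-i\theta}\phi$.

By Schwarz reflection in $E_\R$, the bundle $E$ and its form extend to a bundle $\hat E$ on $\mathbb{CP}^1$ with a nondegenerate form, and a real structure covering $\ze\mapsto1/\bar\ze$. If $s$ is a real holomorphic section of $\hat E$, then $(s,s)$ is constant. If also $s(1)=0$ then $(s,s)=0$, so $s$ vanishes on the circle, and $s=0$. The space of sections vanishing at $1$ is spanned by real sections, so $H^0(\hat E(-1))=0$. Now $\hat E$ is a sum of line bundles and is self-dual. Hence it is trivial.

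The real sections of $\hat E$ therefore form a Euclidean space of dimension $n$, and an orthonormal basis is a frame for $E$. In this frame $\phi=\sum_{m\ge0}\phi_m\ze^m$ is symmetric, and $\sum_m\phi_me^{i(2m-1)\theta}$ is real for all $\theta$. So $\phi_1=\bar\phi_0$ and $\phi_m=0$ for $m\ge2$, as required. Conversely, suppose that $\phi$ has the form (\ref{meq}) in some orthonormal frame. Then its unit eigenvectors over the circle are real, so the frame consists of real sections. This proves uniqueness.
\end{proof}

We shall also need the values of $\xi$ on the ovals.

\begin{lem}
For a regular symmetric pair, $(-1)^{\xi(b_j)}=(-1)^{n-1}\ep_j$. Consequently, over any $f\in\cH^\circ$, every admissible $\ep$ is attained by $2^{g-r+1}$ orbits of symmetric pairs.
\label{ovallem}
\end{lem}

\begin{proof}
Let $u_j(\theta)$ be a real unit eigenvector. Along $b_j$ we have
\[
\adj(\la I-M)=e^{i(n-1)\theta}\prod_{l\ne j}(\mu_j-\mu_l)\;u_ju_j^T.
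\]
The product is real, periodic and never zero. So as $\theta$ increases by $2\pi$, the vector $v$ is multiplied by $(-1)^{n-1}\ep_j$. Thus $\ep$ and $\xi|_R$ determine one another. There are $2^{r-1}$ linear forms on $R$, each with $2^{g-r+1}$ extensions to $V$, and we apply Proposition \ref{corrprop}.
\end{proof}

\subsection{The principal class}
\label{s22}

Let $\cS_n^\Delta\subset\cS_n$ be the set of pairs in which $A$ is diagonal with increasing entries. It is open in a vector space of the same dimension as $\cH$. Each $O(n)$-orbit in $\cS_n$ meets $\cS^\Delta_n$ in one orbit of the group $G=\{\pm1\}^n/\{\pm I\}$. This group acts freely on regular pairs, since these are not direct sums.

\begin{prop}
The map $\chi:\cS_n^\Delta\to\cH$ is proper, and is a local real analytic diffeomorphism at every regular pair.
\label{rigidprop}
\end{prop}

\begin{proof}
It is proper because $f$ determines $\tr A^2+\tr B^2$. Suppose that $(\dot A,\dot B)$ lies in the kernel of $d\chi$ at a regular pair. For complex $(x,y)\ne(0,0)$ put $X=xA+yB$ and $\dot X=x\dot A+y\dot B$. Then $\tr(X^j\dot X)=0$ for all $j\ge0$.

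The centralizer of $X$ is $\C[X]$, which has dimension $n$ and consists of symmetric matrices. So $N\mapsto[N,X]$ is injective on skew matrices. By counting dimensions, its image is the orthogonal complement of $\C[X]$ in the symmetric matrices. Thus $\dot X=[N,X]$ for a unique skew matrix $N=N(x,y)$. It is holomorphic and homogeneous of degree $0$, and hence constant. Now $\dot A=[N,A]$ is diagonal, and $A$ is diagonal with distinct entries. So $N=0$, and $\dot A=\dot B=0$.
\end{proof}

\begin{dfn}
A pair in $\cS_n$ is {\it principal} if it is regular and $\xi(A,B)=0$.
\end{dfn}

\begin{thm}
The principal pairs form one class of\/ $\cS_n$, which contains the spin pair. Over each $f\in\cH$ there is exactly one $O(n)$-orbit of principal pairs. There is a real analytic map $f\mapsto(A_f,B_f)$ from $\cH$ to the principal pairs, with $A_f$ diagonal and
\[
\det(tI-xA_f-yB_f)=f.
\]
\label{princthm}
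\end{thm}

\begin{proof}
The second statement is a case of Proposition \ref{corrprop}. Next, the principal pairs form an open set. To see this, write the adjugate of a principal pair as $vv^T$ with $v$ continuous on $\Sigma_f$, and extend $v$ continuously to a neighbourhood of $\Sigma_f$ in $D\times\C$. A nearby pair is regular, its curve lies in this neighbourhood, and its adjugate on that curve is close to $vv^T$. Of the two square roots of the adjugate exactly one is close to $v$, so the double cover is trivial.

By Proposition \ref{rigidprop}, the principal pairs in $\cS_n^\Delta$ therefore form a real analytic covering of $\cH$ with group $G$. As $\cH$ is simply connected, the covering has a section $f\mapsto(A_f,B_f)$. The principal pairs are the conjugates of the image of this section. Since $O(n)$ is compact and the section is continuous, they form a closed subset of $\cS_n$. This set is open and closed, and it consists of the conjugates of a connected set. So it is a class.

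The spin pair is regular, because every nonzero element of $\mathfrak{sl}(2,\C)$ acts regularly in an irreducible representation. Its polynomial is
\begin{equation}
p_0(\ze,\la)=\la^{n-2k}\prod_{m>0}(\la^2-m^2\ze),
\label{p0eq}
\end{equation}
with $m$ as in Example \ref{spinex}. The maps $(\ze,\la)\mapsto(\rho^2\ze,\rho\la)$ for $\rho\in[0,1]$ contract its $\Sigma_f$ to a point, so $\xi=0$.
\end{proof}

\section{The classification}

Types give lower bounds for the number of classes, so our task is to find upper bounds. For symmetric pairs we do this by a monodromy calculation, in \S\ref{s31} and \S\ref{s32}. For general pairs we use the theta divisor, in \S\ref{s33}.

\subsection{Monodromy of the half curve}
\label{s31}

The surfaces $\Sigma_f$ form a fibre bundle over $\cH^\circ$. Let $\Gamma\subset GL(V)$ be its monodromy group. The polynomial $p_0$ of (\ref{p0eq}) is weighted homogeneous, with an isolated singularity at the origin of Milnor number $g$. Let $\Gamma_0$ be the monodromy group of this singularity, acting on the homology mod $2$ of its Milnor fibre.

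\begin{lem}
For a suitable $f\in\cH^\circ$, the surface $\Sigma_f$ can be identified with the Milnor fibre of\/ $p_0$ in such a way that\/ $\Gamma_0\subset\Gamma$.
\label{milnorlem}
\end{lem}

\begin{proof}
Choose $a,b\in\C$ so that $p_0+a\ze+b\la$ is a Morsification of $p_0$. As $p_0$ is weighted homogeneous, the smooth curves $X_c=\{p_0+a\ze+b\la+c=0\}$, cut off at $|\ze|=T$ for large $T$, are Milnor fibres. The group $\Gamma_0$ is generated by their monodromies around finitely many based loops in the $c$-plane. Let $\Omega$ be the union of these loops. For $c\in\Omega$, $s\in[0,1]$ and small $\rho>0$, put
\[
P_{c,s}=p_0+\rho^{n-2}(a\ze+s\bar a\ze^{n-1})+\rho^{n-1}(b+s\bar b\ze^{n-1})\la+\rho^n(c+s\bar c\ze^n).
\]

On $\rho^2T\le|\ze|\le1$, substitute $\la=\ze^{1/2}\mu$ and divide by $\ze^{n/2}$. This gives $\prod_m(\mu-m)$, plus a polynomial of degree at most one in $\mu$ with coefficients $O(T^{-1/2})$. So if we fix $T$ large, $P_{c,s}$ has simple roots in $\la$ on this annulus. On $|\ze|\le T$, the polynomial $\rho^{-n}P_{c,s}(\rho^2\ze,\rho\la)$ converges to $p_0+a\ze+b\la+c$ as $\rho\to0$, uniformly in $c$ and $s$.

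Hence for small $\rho$ the curves $\{P_{c,s}=0,\ |\ze|\le1\}$ are smooth, and form a fibre bundle over $\Omega\times[0,1]$. At $s=0$ they are the Milnor fibres, rescaled. At $s=1$ the polynomials satisfy (\ref{realeq}) and are close to $p_0$, so they come from elements of $\cH^\circ$. The lemma follows.
\end{proof}

For $\delta\in V$, let $T_\delta(v)=v+\an{v,\delta}\delta$. The {\it graph} of a basis of $V$ joins $\delta$ to $\delta'$ when $\an{\delta,\delta'}=1$. We use the following standard facts about isolated singularities \cite{AGV,Eb}.
\begin{itemize}
\item[(a)] There is a distinguished basis $\mathcal B$ of $V$ consisting of vanishing cycles, and the $T_\delta$ for $\delta\in\mathcal B$ generate $\Gamma_0$.
\item[(b)] The vanishing cycles form one orbit of $\Gamma_0$. So the graph of $\mathcal B$ is connected.
\item[(c)] A simple singularity has a distinguished basis whose graph is its Dynkin diagram. If a singularity deforms to a simple one, this basis extends to a distinguished basis of the first.
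\end{itemize}
We also need the following result; see \cite[\S2]{Se} for the form in which we state it.

\begin{thm}[Janssen {\cite[Th.~3.8]{Ja}}; Brown and Humphries \cite{BH}]
Let $V$ be an $\F$-vector space with an alternating form of radical $R$. Let $\mathcal B$ be a basis whose graph is connected and has an induced subgraph $E_6$. Let $q$ be the quadratic form with polarization $\an{\,,\,}$ which equals $1$ on $\mathcal B$. Then the group generated by $T_\delta$ for $\delta\in\mathcal B$ is transitive on $\{v\in V\setminus R:q(v)=1\}$.
\label{janthm}
\end{thm}

\begin{prop}
The number of orbits of\/ $\Gamma_0$ on $V^*$ is at most $2$ if\/ $n=3$, at most $3$ if\/ $n=4$, and at most $2^{r-1}+2$ if\/ $n\ge5$.
\label{orbitprop}
\end{prop}

\begin{proof}
For $n=3$ the space $V^*$ has two elements. For $n=4$ and $n=5$ the singularity has type $A_3$ and $D_6$. Then $V$ is the root lattice mod $2$, $V^*$ is the weight lattice mod $2$, and $\Gamma_0$ acts as the Weyl group.

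For $A_3$, the elements of $V^*$ are the subsets of a $4$-element set up to complement, and there are $3$ orbits. For $D_6$, the integral weights give the subsets of a $6$-element set up to complement, with $4$ orbits. The other weights give the vectors $(\pm\frac12,\dots,\pm\frac12)$ up to sign, with $2$ orbits. The total is $6=2^{r-1}+2$.

Now let $n\ge6$. Give $\ze,\la$ the weights $\frac13,\frac14$. Every monomial of $p_0$ has weight greater than $1$, except for $\ze^3$ when $n=6$. So $p_0+\eta(\ze^3+\la^4)$ has an $E_6$ singularity for small $\eta\ne0$, and Theorem \ref{janthm} applies. As $T_{\gamma\delta}=\gamma T_\delta\gamma^{-1}$, and $T_\delta=1$ for $\delta\in R$, the group $\Gamma_0$ contains $T_\delta$ whenever $q(\delta)=1$. On $V^*$ this element acts by
\[
\xi\longmapsto\xi+\xi(\delta)\an{\delta,\cdot\,}.
\]

Let $\xi,\xi'\in V^*$ be distinct and nonzero, with $\xi|_R=\xi'|_R$. If the quadratic form $q+\xi$ vanishes on $R$, suppose also that $q+\xi$ and $q+\xi'$ have the same Arf invariant on $V/R$. We claim that $\xi,\xi'$ lie in the same orbit. This gives at most $2^{r-1}+1$ nonzero orbits, which proves the proposition.

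Write $\xi'=\xi+\an{v,\cdot\,}$. We may assume that $(q+\xi)(v)=0$. If $q+\xi$ is nonzero on $R$, this is arranged by adding an element of $R$ to $v$. Otherwise it follows from the identity $\Arf(q+\xi')=\Arf(q+\xi)+(q+\xi)(v)$. If $q(v)=\xi(v)=1$, then $T_v$ takes $\xi$ to $\xi'$.

Suppose that $q(v)=\xi(v)=0$. The forms $\xi$ and $\an{v,\cdot\,}$ are independent, since $\xi$, $\xi'$ and $\xi+\xi'$ are nonzero. So the equations $\xi(\delta)=1$ and $\an{v,\delta}=0$ define an affine subspace of codimension $2$. The intersection form has rank $g-r+1\ge8$, so it is nonzero on the direction space of this subspace. Hence $q$ is not constant on the subspace, and we can choose $\delta$ in it with $q(\delta)=1$. Then $T_\delta$ takes $\xi$ to $\xi_1=\xi+\an{\delta,\cdot\,}$. We have $q(v+\delta)=1$ and $\xi_1(v+\delta)=1$, so $T_{v+\delta}$ takes $\xi_1$ to $\xi'$.
\end{proof}

\subsection{Symmetric systems}
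\label{s32}

We are ready to classify symmetric pairs.

\begin{thm}
If\/ $n\ge5$, the classes of\/ $\cS_n$ are the principal class and one further class of each of the $2^{r-1}+1$ types. So $\cS_n$ has $2^k+2$ components for odd $n$, and $2^k+4$ for even $n$.

If\/ $n=3$ or $4$, the classes of\/ $\cS_n$ are determined by their types. There are $2$ and $3$ classes, and so $2$ and $6$ components, respectively.
\label{symthm}
\end{thm}

\begin{proof}
By Propositions \ref{corrprop} and \ref{rigidprop}, the $O(n)$-orbits of symmetric pairs over $\cH^\circ$ form a finite covering of $\cH^\circ$ with fibre $V^*$. The double cover $\{\pm v\}$ varies continuously with the pair, so the monodromy of this covering is the action of $\Gamma$ on $V^*$. The pairs with smooth curve are dense in $\cS_n$, as they form a nonempty Zariski open subset. Also $\cH^\circ$ is connected. So the number of classes is at most the number of orbits of $\Gamma$. By Lemma \ref{milnorlem}, it is at most the bound in Proposition \ref{orbitprop}.

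Let $n\ge5$. By Lemma \ref{ovallem}, each admissible $\ep$ is attained by more than one orbit over a given $f\in\cH^\circ$, and hence by a pair which is not principal. In the M\"obius case, Example \ref{sumex} gives both values of $\sigma$ by pairs which are not regular, and so not principal. Thus there is a nonprincipal class of each of the $2^{r-1}+1$ types. With the principal class of Theorem \ref{princthm} this makes $2^{r-1}+2$ classes, which is the upper bound.

For $n=3$ and $4$, Lemma \ref{ovallem} and Example \ref{sumex} give symmetric pairs of $2$ and $3$ types, which again meets the upper bound. The numbers of components follow from Lemma \ref{invlem}.
\end{proof}

All the inequalities in this proof are therefore equalities. In particular, the components of the covering over $\cH^\circ$ correspond exactly to the classes of $\cS_n$.

\subsection{General systems}
\label{s33}

We recall the classical description of determinantal representations \cite{Vi1}, \cite[Prop.~3.1]{Be}. Let $f\in\cH^\circ$. If $\chi(A,B)=f$, then the cokernel of
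\[
tI-xA-yB:\cO(-2)^n\longrightarrow\cO(-1)^n
\]
is a line bundle $L$ on $C_f$ of degree $g-1$, with $h^0(L)=0$. This is a bijection from conjugacy classes of real pairs to isomorphism classes of such line bundles defined over $\R$. The inverse is given by the equation $ts=xAs+yBs$ for $s\in H^0(L(1))$. By base change, a path of such line bundles lifts to a path of pairs.

Let $\cJ\to\cH^\circ$ be the family of real line bundles of degree $g-1$ on the curves $C_f$. It is a fibre bundle, whose fibres are unions of $g$-dimensional tori. By \cite{GH}, the components of a fibre are labelled by the Stiefel--Whitney classes $w\in\F^r$ of $L$ on the $r$ real circles, subject to $\sum w_j\equiv g-1$ mod $2$. The circles are labelled consistently over $\cH^\circ$, so each $w$ defines a connected manifold $\cJ_w$.

On an oval $b_j$ the bundle $\cO(1)$ is trivial, and the real part of $L(1)$ is isomorphic to the eigenline bundle. Hence $\ep_j=(-1)^{w_j}$, and $\ep$ determines $w$. Let $\Theta\subset\cJ_w$ be the locus where $h^0(L)>0$.

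\begin{prop}
The set $\cJ_w\setminus\Theta$ has at most two components. It is connected if\/ $w_j=0$ for some $j\le k$.
\label{wallprop}
\end{prop}

\begin{proof}
Let $\mathcal D$ be the manifold of pairs $(f,F)$, where $f\in\cH^\circ$ and $F$ is a real effective divisor of degree $g-1$ on $C_f$, whose degrees on the real circles are congruent to $w$ mod $2$. Then $\Theta$ is the image of $\mathcal D$. Two points of $F$ on the same circle can be moved together and then off the circle as a conjugate pair, and conjugate pairs move freely in the connected surface $\Sigma_f$. So the fibres of $\mathcal D\to\cH^\circ$ are connected or empty, and the same is true of $\mathcal D$.

Let $\Theta'\subset\Theta$ be the locus where $h^0(L)\ge2$. It is empty if $n=3$. For $n\ge4$ the curve $C_f$ is not hyperelliptic. So by Martens' theorem \cite[Ch.~IV]{ACGH}, the line bundles of degree $g-1$ with $h^0=l+1\ge2$ form a set of dimension at most $g-2-2l$. Therefore $\Theta'$ has codimension at least $2$ in $\cJ_w$, and its preimage has codimension at least $2$ in $\mathcal D$.

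The theta divisor is smooth where $h^0=1$. So $\Theta\setminus\Theta'$ is empty, or is a connected closed hypersurface in the connected manifold $\cJ_w\setminus\Theta'$. Its complement has at most two components. If it has two, then every loop transverse to the hypersurface crosses it an even number of times.

Suppose that $w_j=0$, and fix $f\in\cH^\circ$. Choose a real effective divisor $F_0$ of degree $g$, with odd degree on $b_j$ and with parities $w$ on the other circles. This is possible, since the number of odd parities is congruent to $g$ and is at most $r\le g+1$. Taking $F_0$ generic, we may suppose that it is reduced and that $h^0(F_0)=1$.

Consider the loop $z\mapsto\cO(F_0-z)$ in $\cJ_w$, for $z\in b_j$. It meets $\Theta$ exactly when $z\in F_0$, and then $h^0=1$. At such a point, the conormal to the theta divisor is the holomorphic $1$-form vanishing on $F_0-z$. This form does not vanish at $z$, since $F_0$ is nonspecial. So the crossing is transverse. The number of crossings is odd, and hence $\cJ_w\setminus\Theta$ is connected.
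\end{proof}

\begin{thm}
Two pairs in $\cP_n$ are homotopic if and only if they have the same type and, when $n$ is even, the same orientation $o$. Every pair is homotopic to a symmetric pair. The number of components of\/ $\cP_n$ is $2$ for $n=3$, is $2^k+1$ for odd $n\ge5$, and is $2^k+2$ for even $n\ge4$.
\label{allthm}
\end{thm}

\begin{proof}
The pairs with smooth curve are dense in $\cP_n$. So by Proposition \ref{wallprop} there is at most one class for each admissible $\ep$ which is not M\"obius, and there are at most two M\"obius classes. When $n=3$, the locus $\Theta$ consists of trivial bundles and misses the M\"obius component of $\cJ$, so there is at most one M\"obius class.

By Lemma \ref{ovallem}, every admissible $\ep$ is attained by a symmetric pair. For $n\ge4$, Example \ref{sumex} gives symmetric M\"obius pairs with both values of $\sigma$. So the bounds are attained, the classes are determined by their types, and each class contains a symmetric pair. Conjugating that pair by a reflection if necessary, we finish with Lemma \ref{invlem}.
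\end{proof}

\section{Examples, applications and questions}

We first draw some consequences of the classification, and then list problems which it leaves open.

\subsection{Examples and applications}
\label{s41}

\begin{ex}
Let $n=6$. The spin $\frac52$ pair is M\"obius, and it has $\sigma=1$ since $\cos\frac\pi4\cos\frac{3\pi}4\cos\frac{5\pi}4>0$. The sum of three spin $\frac12$ pairs in Example \ref{sumex} has the same type, and after conjugation it has the same orientation. By Theorem \ref{allthm}, the two systems can be joined through real strictly hyperbolic systems. But only the first is principal. So on every path of symmetric systems between them, two characteristic speeds coincide in some direction.
\end{ex}

Theorem \ref{princthm} solves Lax's problem for strictly hyperbolic forms with parameters, and the monodromy shows that there is only one way to do so.

\begin{cor}
Every continuous, smooth or real analytic map from a manifold to $\cH$ lifts to a map to $\cS_n$ with the same regularity. For $n\ge4$, the principal pairs give the only continuous section of\/ $\cS_n/O(n)\to\cH$.
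\end{cor}

\begin{proof}
For the first part, compose with $f\mapsto(A_f,B_f)$. A continuous section gives an element $\xi\in V^*$ fixed by $\Gamma$, and so by $T_\delta$ for each $\delta\in\mathcal B$. The graph of $\mathcal B$ is connected and has $g\ge3$ vertices, so no such $\delta$ lies in $R$. Hence $\xi(\delta)=0$ for all $\delta\in\mathcal B$, and $\xi=0$. The section therefore agrees with the principal one on the dense set $\cH^\circ$.
\end{proof}

For instance, take a strictly hyperbolic scalar operator on a domain in $\R\times\R^2$, with smooth coefficients and monic in $\partial_t$. Its principal symbol is the determinant of the symbol of a symmetric first order system with smooth coefficients on the same domain.

\begin{ex}
The algorithm of Leykin and Plaumann \cite{LP} finds a representation of $f$ by lifting a path in $\cH$ to pairs with $A$ diagonal. They need the path to avoid singular curves, and they conjecture that certain randomized paths do so. Suppose instead that the lift is started at the spin pair. By Theorem \ref{princthm} and Proposition \ref{rigidprop}, every path in $\cH$ then lifts, the Jacobian is invertible along the whole lift, and the endpoint does not depend on the path. For other starting points, Theorem \ref{symthm} says which of the $2^g$ representations of a smooth form can be reached.
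\end{ex}

\subsection{Questions for further study}
\label{s42}

\begin{itemize}
\item Find the fundamental groups of the components of $\cP_n$ and $\cS_n$. The principal class is homeomorphic to $\cH\times O(n)/\{\pm I\}$, but the other classes are branched over $\cH$.
\item Characterize principal pairs by explicit inequalities in the entries of $A$ and $B$, in the spirit of total positivity.
\item Classify strictly hyperbolic systems in three or more space dimensions, for the sizes allowed by \cite{FRS}. The methods used here depend on the characteristic variety being a curve.
\end{itemize}

\end{document}
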